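\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sh}{sh}

\title{\textbf{Strategic Order Execution without Added Frictions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The execution game among large traders in the Obizhaeva--Wang market has no open-loop equilibrium unless further trading costs are added. This paper solves the game with closed-loop strategies and no added cost. The equilibrium concept is adapted from Steg's theory of irreversible investment, with equal priority for simultaneous orders. A Markov perfect equilibrium exists for any number of traders. If strategies ignore individual orders, it is competitive and holds every trader to the cost he can guarantee alone. For two traders, an explicit family of strategies that respond to the smaller remaining order does better. It supports every feasible and individually rational pair of costs in Markov perfect equilibrium, including a central planner's total cost from every state. For more traders, the corresponding set of costs is supported in subgame perfect equilibrium.
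\end{abstract}

\noindent\emph{JEL subject classification:} C61, C73, D43, G12, G14

\smallskip
\noindent\emph{Keywords:} Optimal execution, Transient price impact, Markov perfect equilibrium, Singular control, Folk theorem

\section{Introduction}

A large order moves the price, and the market needs time to recover. A trader who is alone therefore spreads his order over time. With rivals, patience has a drawback, because whatever he postpones can be bought ahead of him. How these two forces balance determines what competition for liquidity costs.

The benchmark model of a recovering market is that of \cite{OW13}. A single trader optimally places one block at the start, another at the deadline, and trades at a constant rate in between. The game among several traders, however, has resisted solution. \cite{CN25a} prove that it has no open-loop equilibrium except in trivial cases, and \cite{CN25b} show that randomization does not help. Equilibria have been obtained by changing the market, through discrete trading dates, a cost on the trading rate, or a precisely tuned cost on blocks.\footnote{Discrete dates are studied by \cite{Sch08} and \cite{SZ19}, and their high-frequency limit by \cite{SSZ17} and \cite{NP25}. Without added costs, those equilibria oscillate and have no limit. Costs on the rate are used by \cite{Str17} and \cite{CN25a}. The block costs are identified by \cite{SSZ17} for two traders and by \cite{CN25a} in general.}

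Open-loop traders cannot answer when someone runs ahead of them, so it is natural to ask whether the failure lies with the strategies rather than with the market. Closed-loop equilibria are known to be hard to find in these games \citep[Remark~1]{Str17}. The most general result so far, by \cite{FB26}, constructs subgame perfect equilibria with transient impact in continuous time. It requires a cost on the trading rate, which excludes blocks and leads to Riccati equations.\footnote{\cite{CLV07}, \cite{CY11}, and \cite{MMN23} also rely on such a cost and have no transient impact. \citet[Chapter~9]{Sch08} and \cite{OS20} treat closed-loop games with transient impact in discrete time.} Whether the original game has a closed-loop equilibrium, and at what cost to the traders, appears to have remained open.

This paper answers both questions. A strategy is a price target: a trader buys when the price is below it and sells when the price is above it. The simplest equilibrium keeps the price constant until the deadline. It exists for any number of traders, but it gives each of them only what he could guarantee against arbitrary rivals. The main result is that two traders can do much better by lowering a buying target in proportion to the smaller of their remaining orders. Running ahead then raises the target and draws the rival along. The resulting Markov perfect equilibria cover all pairs of costs that are feasible and individually rational. In particular, competition need not cost anything, although the horizon is finite and the game is played only once.\footnote{\cite{CLV07} obtain cooperation by repeating a liquidation game indefinitely. \cite{CN25a} find a positive cost of anarchy in the open-loop game with block costs.} With more traders, the same set of costs is reached by strategies that remember whether anyone has deviated.

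The approach comes from \cite{Steg24}, who solves the closed-loop problem that \cite{BP09} raised for irreversible investment. Two of his ideas are used. First, feedback rules for singular controls need not determine a unique outcome, provided one outcome is best for each player among all that the others' rules allow. Second, players can escape from mutual preemption by a trigger that depends on individual stocks and keeps the leader indifferent.\footnote{Making the leader indifferent to preemption has forerunners in \cite{FT83} and \cite{NM09}. \cite{FK26} also evaluate Markov profiles by their best admissible continuation.} Order execution adds three difficulties. Trades can be reversed, so indifference is needed in both directions. The cost of a block depends on what the rivals do during it. And there is a deadline, near which the gains from cooperation vanish while the gain from running ahead does not.

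The second difficulty calls for a convention. Here a block is resolved into the path along which it is executed, and no trader can outrun another on that path. This keeps the usual price for simultaneous blocks, and it makes every point inside a block a subgame. All results are statements about this formulation, in which reactions have no lag.

Section~\ref{sec:model} sets up the market and Section~\ref{sec:eql} the equilibrium concept. Section~\ref{sec:approach} derives a representation of costs and a verification theorem. Section~\ref{sec:static} treats targets that ignore individual orders, and Section~\ref{sec:dynamic} proves the main result. Section~\ref{sec:many} turns to more than two traders, and Section~\ref{sec:discussion} interprets the findings. Supporting proofs are in three appendices.

\section{Model}\label{sec:model}

There are $N\geq2$ risk-neutral traders. Trader $i$ has a remaining order $x^i\in\R$, positive for a purchase, which must be zero at the deadline $T$. Write
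\[
X=\sum_jx^j,\qquad y^i=x^i-X/N,\qquad \tau=T-t .
\]
The traders' activity displaces the price by $I$, where $dI=-\rho I\,dt-\lambda\,dX$ for constants $\rho,\lambda>0$. Units of time and price are chosen such that $\rho=\lambda=1$. The undisplaced price is a martingale and is omitted.\footnote{It adds only a constant to expected costs; see \citet[Proposition~2.2]{CN25a}. The bounds below hold path by path, so they also cover randomized deviations.} A \emph{state} is any $z=(t,I,x)\in[0,T]\times\R\times\R^N$.

To describe what happens inside a block, trading is recorded on an auxiliary clock $s$, which keeps running while calendar time stands still.\footnote{This is the graph completion of \cite{BR88}.} An \emph{outcome} from $z$ is a Lipschitz curve $s\mapsto(t,I,x)$ on a bounded interval that starts at $z$, ends with $t=T$ and $x=0$, has $t$ nondecreasing, and satisfies
\begin{equation}\label{dyn}
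dI=-I\,dt-dX .
\end{equation}
Let $v^i=-dx^i/ds$ be trader $i$'s buying speed. The clock is normalized by
\begin{equation}\label{clock}
\frac{dt}{ds}+\max_j|v^j|=1\quad\text{a.e.}
\end{equation}
Every curve of finite length can be parametrized in this way, so outcomes will be described in whatever parameter is convenient. Trader $i$ minimizes the \emph{cost}
\[
J^i=-\int I\,dx^i .
\]

The usual profiles of right-continuous inventories with finite variation are included. Join the ends of each jump by a straight segment. Every block is then executed at the average of the prices before and after the jump, which is the rule of \cite{SSZ17} and \cite{CN25a}. Curves also allow one block to follow another at the same date.

\section{Equilibrium concept}\label{sec:eql}

The quantity $K=I+X$ is the displacement that would result if all orders were completed at once. By \eqref{dyn},
\begin{equation}\label{dK}
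dK=-I\,dt,
\end{equation}
so no block can change it. A \emph{target} is a continuous function $P(t,K,x)$ with $P(T,K,0)=K$. The last condition says that the target is met when the game is over. Let $G=P-I$. An outcome is \emph{consistent} with trader $j$ using the target $P$ if
\begin{equation}\label{target}
v^j=\sgn G\quad\text{a.e.\ on }\{G\neq0\}.
\end{equation}
Off target, $j$ thus trades at full speed, and by \eqref{clock} no calendar time passes. A rival may join him, stand aside, or trade against him, but cannot be faster.\footnote{Equal priority for simultaneous orders is also assumed by \cite{BP05}.} On target, \eqref{target} requires only that $j$ keep the price there.

Such rules usually admit many outcomes, because they leave open who makes the necessary trades. Following \cite{Steg24}, a deviator may choose among all outcomes that are consistent with the others' strategies.

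\begin{definition}\label{def:MPE}
A profile of targets is a \emph{Markov perfect equilibrium} if, from every state, there is an outcome that is consistent with all targets and that minimizes each $J^i$ among the outcomes consistent with the targets of all $j\neq i$.
\end{definition}

The states include those in the middle of a block. A threat to join a rival's block must therefore be optimal at each point of that block.

The definition would be empty if strategies could make deviations impossible. Appendix~\ref{app:dev} shows that against the targets used below, a trader can place blocks of any size at any dates.

\section{Solution approach}\label{sec:approach}

\subsection{Cost representation}

Costs are measured against the following benchmark. Let
\begin{equation}\label{pg}
\beta=\frac1{1+\tau},\qquad p=\beta K,\qquad g=p-I=X-\tau p .
\end{equation}
Moving the price to $p$ takes the volume $g$, and holding it there until $T$ takes the volume $\tau p$. So $p$ is the constant price at which the total order is exactly completed. It will be called the \emph{competitive price}. Define
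\[
\bar V^i=p\,x^i-\frac{g^2}{2N},
\]
which values $i$'s order at $p$ and credits him with an equal share of the gain $g^2/2$ from closing the gap $g$.

\begin{lemma}\label{lem:cost}
Along every outcome, $dp=\beta g\,dt$ and
\begin{equation}\label{rep}
d\bar V^i-I\,dx^i=g\,\bigl(dy^i+\beta y^i\,dt\bigr)+\frac1N\,g\,(g-\beta p)\,dt .
\end{equation}
Hence $J^i$ equals $\bar V^i(z)$ plus the integral of the right-hand side.
\end{lemma}

\begin{proof}
Since $d\beta=\beta^2dt$, \eqref{dK} gives $dp=\beta(p-I)\,dt$. Then $dg=dX+p\,dt-\tau\beta g\,dt$, and
\[
d\bar V^i-I\,dx^i=g\,dx^i+\beta gx^i\,dt-\frac gN\,dg
=g\,(dy^i+\beta y^i\,dt)+\frac gN\,(\beta X-p+\tau\beta g)\,dt .
\]
The last bracket equals $g-\beta p$ by $X=g+\tau p$. At the end of an outcome, $x=0$ and $g=0$, so $\bar V^i=0$.
\end{proof}

The first term in \eqref{rep} sums to zero over the traders and is a pure transfer. The second determines what they can save jointly. For $\alpha\in[0,1]$ and $\tau>0$ put
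\begin{equation}\label{kappa}
\kappa=\frac{\alpha}{(1+\tau)^2-\alpha},\qquad S^\alpha=\tfrac12\kappa\tau^2p^2,
\end{equation}
and let $S^\alpha=0$ for $\tau=0$. The product $\kappa\tau$ extends smoothly to $\tau=0$, so $S^\alpha$ is continuous. It increases continuously in $\alpha$ from $0$ to $S^1=\tau p^2/(2(2+\tau))$.

\begin{lemma}\label{lem:S}
For $\tau>0$, the polynomial $Q(g)=g(g-\beta p)+S^\alpha_\tau-\beta gS^\alpha_p$ factors as
\begin{equation}\label{Q}
Q(g)=(g-\kappa\tau p)\bigl(g-\beta(1-\kappa\tau)p\bigr),
\end{equation}
where $0\leq\kappa\tau\leq\beta(1-\kappa\tau)$. Along every outcome,
\begin{equation}\label{dS}
g(g-\beta p)\,dt=dS^\alpha+Q(g)\,dt,
\end{equation}
and $\sum_iJ^i\geq\sum_i\bar V^i(z)-S^1(z)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{kappa} with respect to $\tau$ gives
\begin{equation}\label{dkappa}
\kappa'=-2\beta\kappa(1+\kappa).
\end{equation}
Thus $S^\alpha_\tau=\kappa\tau\beta(1-\kappa\tau)p^2$ and $S^\alpha_p=\kappa\tau^2p$, which yields \eqref{Q}. The inequality between the two coefficients is equivalent to $\kappa\tau(2+\tau)\leq1$, and hence to $\alpha\leq1$. Equation \eqref{dS} is the chain rule with $dp=\beta g\,dt$. For $\alpha=1$ the roots coincide, so $Q\geq0$. Now sum \eqref{rep} over $i$ and integrate \eqref{dS}.
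\end{proof}

The bound is the cost of a central planner. For $I=0$ it equals $X^2/(2+\tau)$, the single-trader cost in \cite{OW13}.

\subsection{Verification theorem}

A candidate equilibrium cost is written as $\bar V^i-b$, where $b$ is the saving that trader $i$ expects. One may think of $b$ as a bond. Buying a unit ahead of the rivals gains $g$ relative to the competitive price and forfeits $b_y$ of the bond. The target is the price at which the two amounts are equal. It remains to ensure that the trader cannot gain by letting time pass at some other point on target.

\begin{theorem}[Verification]\label{thm:ver}
Suppose all traders use the target $P$. Fix a trader $i$ and a number $m^i$, and let $\tilde y^i=y^i-m^i(1+\tau)$. Let $b(\tau,p,y)$ be continuous for $\tau\geq0$, continuously differentiable for $\tau>0$, and zero for $\tau=0$. Assume that
\begin{enumerate}[label=\arabic*.]
\item for $\tau>0$, $\sgn G=\sgn\bigl(g-b_y(\tau,p,\tilde y^i)\bigr)$,
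\item for $\tau=0$ and $\tilde y^i\neq0$, $\sgn G=\sgn g$,
\item for $\tau>0$ and all $(p,y)$,
\[
H(\tau,p,y):=\beta y\,b_y+\frac1N\,b_y(b_y-\beta p)+b_\tau-\beta b_yb_p\geq0 .
\]
\end{enumerate}
Then every outcome that is consistent with the strategies of all $j\neq i$ satisfies
\[
J^i\geq\bar V^i-b(\tau,p,\tilde y^i),
\]
with the right-hand side evaluated at the initial state. Equality holds if the outcome is also consistent with $i$'s strategy and $H(\tau,p,\tilde y^i)\,dt=0$ along it.
\end{theorem}

The proof is in Appendix~\ref{app:ver}.

\section{Static price targets}\label{sec:static}

Call a target \emph{static} if it depends only on $(t,K)$. The other traders then offset any trade, and the deviator faces a price path that he cannot influence. He can exploit any variation in that path, so equilibrium leaves only one possibility. This parallels the zero-NPV equilibrium of \cite{Steg24}.

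\begin{theorem}\label{thm:static}
Let $N\geq2$.
\begin{enumerate}
\item The common target $P=p$ is a Markov perfect equilibrium with costs $\bar V^i$. No other common static target is an equilibrium.
\item Every outcome that is consistent with trader $i$ using the target $p$ satisfies $J^i\leq\bar V^i$, whatever the other traders do.
\end{enumerate}
\end{theorem}

\begin{proof}
For $P=p$ we have $G=g$, so Theorem~\ref{thm:ver} applies with $b=0$ and $H=0$. An outcome consistent with all strategies exists. The traders first trade equal amounts until $g=0$. Then they keep $X=\tau p$ and reduce $y$ linearly to zero, over the remaining time or, if $\tau=0$, at once. This proves the equilibrium property.

Now let a common static target $P$ be an equilibrium, and take the equilibrium outcome from any state $z$. The set $O$ of parameters at which $G=0$ is closed, contains the endpoint, and carries the measure $dt$. Suppose $I$ takes different values at two points of $O$. At the cheaper point, insert a segment on which trader $1$ buys one unit and trader $2$ sells one unit at the same speed. At the other point, insert the reverse segment. This changes neither $t$, $K$, and $I$ nor the speeds elsewhere. The new outcome is therefore consistent with all strategies, and it is strictly cheaper for trader $1$, a contradiction.

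So $I$ equals a constant $\bar I$ on $O$, and $d(p-\bar I)=\beta(p-\bar I)\,dt$ by Lemma~\ref{lem:cost}. As $p=I=\bar I$ at the endpoint, $p=\bar I$ throughout. At the first point of $O$, $t$ and $K$ still have their initial values. Hence $P(z)=\bar I=p(z)$.

For (ii), consistency gives $g\,dt=0$, and $v^i=\sgn g$ wherever $g\neq0$. Since all speeds lie in $[-1,1]$,
\[
g\,dy^i=g\Bigl(\frac1N\sum_jv^j-v^i\Bigr)ds\leq0 .
\]
The claim follows from Lemma~\ref{lem:cost}.
\end{proof}

By (ii), $\bar V^i$ is a cost that trader $i$ can guarantee, and by (i) the others can hold him to it. Together with Lemma~\ref{lem:S}, this identifies the \emph{feasible and individually rational} cost vectors as the simplex
\begin{equation}\label{C}
\mathcal C(z)=\Bigl\{c\in\R^N\;\Big|\; c^i\leq\bar V^i(z)\text{ for all }i,\ \ \sum_ic^i\geq\sum_i\bar V^i(z)-S^1(z)\Bigr\}.
\end{equation}
The static equilibrium is its worst point for everyone.

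\section{Dynamic price targets}\label{sec:dynamic}

Let $N=2$. To save anything, buyers must keep the price below $p$ for a while. But then each would like to buy his own order early. The target must respond to that, and it does so through the smaller remaining order.

Fix $\alpha\in[0,1]$ and $m\in\R$, put $m^1=m$ and $m^2=-m$, and let $\tilde x^i=x^i-m^i(1+\tau)$. Both traders use
\begin{equation}\label{Pam}
P^{\alpha,m}=p-\frac{2\alpha}{(1+\tau)^2}\,\med(\tilde x^1,\tilde x^2,0),
\end{equation}
where $\med$ denotes the median. Consider $m=0$. If both traders are buyers, the target lies below the competitive price by a multiple of the smaller order. If both are sellers, it lies above. If their orders have opposite signs, it is competitive. The parameter $m$ shifts the point at which the traders count as level.

\begin{theorem}\label{thm:dynamic}
Let $N=2$.
\begin{enumerate}
\item For all $\alpha\in[0,1]$ and $m\in\R$, the common target $P^{\alpha,m}$ is a Markov perfect equilibrium. The total cost is $\bar V^1+\bar V^2-S^\alpha$.
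\item For $\alpha=1$, the total cost equals the central planner's from every state.
\item For every state $z$, each vector in $\mathcal C(z)$ is the cost vector from $z$ of one of these equilibria.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\tau>0$ and $p\geq0$, define the bond by
\begin{equation}\label{b}
b(\tau,p,y)=\begin{cases}
\dfrac\kappa4\,(\tau p+2y)_+^2&\text{if }y\leq0,\\[8pt]
S^\alpha-\dfrac\kappa4\,(\tau p-2y)_+^2&\text{if }y\geq0 .
\end{cases}
\end{equation}
For $p<0$ let $b(\tau,p,y)=b(\tau,-p,-y)$, and for $\tau=0$ let $b=0$. Lemmas~\ref{lem:b}--\ref{lem:H} in Appendix~\ref{app:dynamic} show that $b$ satisfies all hypotheses of Theorem~\ref{thm:ver} for both traders, and that $H=0$ at $y=0$. It is therefore enough to find an outcome that is consistent with both strategies and in which time passes only while $\tilde y^1=-\tilde y^2=0$.

If $\tau>0$, the outcome begins with three phases.
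\begin{enumerate}[label=(\alph*)]
\item At the initial date, the traders trade equal amounts until $g=b_y$. This leaves $p$, $\tilde y^1$, and $b_y$ unchanged. Buying lowers $g$, so they move in the direction $\sgn(g-b_y)=\sgn G$.
\item Still at that date, $\tilde y^1$ moves monotonically to zero, while $X=\tau p+b_y(\tau,p,\tilde y^1)$. The curve stays on target, and it has finite length because $b_y$ is Lipschitz in $y$.
\item Time passes until $T$ with $\tilde y^1=0$ and $g=b_y(\tau,p,0)=\kappa\tau p$. Precisely, let $p$ solve $dp=\beta\kappa\tau p\,dt$, and put $X=\tau p+g$ and $I=p-g$. These functions are smooth up to $T$. They satisfy \eqref{dK}, because $K=(1+\tau)p$ gives $dK=(g-p)\,dt$.
\end{enumerate}
At $T$, where $g=X$, the outcome ends with two more phases.
\begin{enumerate}[label=(\alph*),start=4]
\item The traders trade equal amounts until $X=0$. By Lemma~\ref{lem:sign}, $G$ is zero or has the sign of $X$, so this is consistent.
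\item They trade with each other, keeping $X=0$ and hence $G=0$, until $x=0$.
\end{enumerate}
By Theorem~\ref{thm:ver}, this outcome is optimal for both traders, with
\begin{equation}\label{J}
J^i=\bar V^i-b(\tau,p,\tilde y^i).
\end{equation}
The two bonds add up to $S^\alpha$, which proves (i). Claim (ii) follows from Lemma~\ref{lem:S}.

For (iii), let $c\in\mathcal C(z)$. The savings $\bar V^i-c^i$ are nonnegative, and their sum is at most $S^1$. Choose $\alpha$ such that $S^\alpha$ equals this sum. As $m$ varies, $\tilde y^1$ takes every real value, so $b(\tau,p,\tilde y^1)$ takes every value in $[0,S^\alpha]$. Choose $m$ such that it equals $\bar V^1-c^1$. Then \eqref{J} gives the costs $c$.
\end{proof}

For $\alpha=1$, phase (c) holds the price constant at $K/(2+\tau)$, and phase (d) is a closing block that doubles it. If the initial orders are equal and $m=0$, phases (b) and (e) are empty. Each trader then executes exactly half of the Obizhaeva--Wang schedule for the joint order.

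\section{More than two traders}\label{sec:many}

The construction of Section~\ref{sec:dynamic} does not carry over to $N\geq3$. Suppose that, for given $(t,K)$, the states on a common target form a smooth graph $I=f(y)$. Any trader $i$ may run through a closed loop on this graph, in either direction, at the cost $-\oint f\,dy^i$. In equilibrium this must vanish for all loops, so $df\wedge dy^i=0$ for every $i$. That is no restriction for two traders, but for three or more it makes $f$ constant.

One bit of memory overcomes this, in the manner of \cite{Fri71}. Fix an outcome $\Gamma$ from the initial state, called the \emph{plan}. The \emph{trigger strategy} follows $\Gamma$ as long as play has done so, and it uses the target $p$ from then on. Formally, an outcome is consistent with $j$'s trigger strategy if, after its longest initial piece in common with $\Gamma$, it satisfies \eqref{target} for $P=p$. The profile is \emph{subgame perfect} if the requirement of Definition~\ref{def:MPE} holds for the continuations of every initial piece of an outcome.

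\begin{theorem}\label{thm:many}
Let $N\geq2$ and let $z$ be the initial state. Each vector in $\mathcal C(z)$ is the cost vector of a subgame perfect equilibrium in trigger strategies.
\end{theorem}

\begin{proof}
Given $c\in\mathcal C(z)$, choose $\alpha\in[0,1]$ and weights $\pi^i\geq0$ with sum one such that $c^i=\bar V^i(z)-\pi^iS^\alpha(z)$. The plan is as follows. If $\tau>0$, all traders first trade equal amounts until $g=\kappa\tau p$. Then time passes, with $p$ and $X$ as in phase (c) above and with
\[
dy^i=-\beta y^i\,dt+\Bigl(\pi^i-\frac1N\Bigr)(g-\beta p)\,dt .
\]
This preserves $\sum_iy^i=0$. At $T$, all trade equal amounts until $X=0$, and finally they clear the remaining orders among themselves with $X=0$.

While time passes, the right-hand side of \eqref{rep} equals $\pi^ig(g-\beta p)\,dt$. Since $Q(\kappa\tau p)=0$, this is $\pi^i\,dS^\alpha$ by \eqref{dS}. In the other phases both expressions are zero. So from every point of the plan, $i$'s remaining cost is $\bar V^i-\pi^iS^\alpha$. It equals $c^i$ at the start and never exceeds $\bar V^i$.

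Consider a history on the plan and a continuation that is consistent with the strategies of all $j\neq i$. From the point where it leaves the plan, it costs $i$ at least $\bar V^i$ by Theorem~\ref{thm:static}(i). Following the plan is therefore optimal. After a history that has left the plan, play is the equilibrium of Theorem~\ref{thm:static}(i).
\end{proof}

\section{Discussion}\label{sec:discussion}

Open-loop equilibrium fails because a block invites rivals to trade just ahead of it. Theorem~\ref{thm:dynamic} shows that even the planner's closing block survives once traders react. Near the deadline, and for $\alpha=1$ and $m=0$, two buyers are on target when $X=\tau p+2\beta^2\min(x^1,x^2)$, which is close to $2\min(x^1,x^2)$. Whoever buys early thus causes the rival to buy almost as much. He only brings the joint block forward and gains nothing.

This reaction is credible because the rival has the same interest in the price at every point of the block. Moreover, Lemma~\ref{lem:H} shows that the trader who is ahead is indifferent to staying ahead, while the one who is behind bears the entire loss from delay. So both are willing to draw level. The same division of incentives sustains the markups in \cite{Steg24}, which fade as capital grows. Here it supports full efficiency.

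The formulas also give a cost of predation. Let trader $1$ have the order $X$, let trader $2$ have none, and start from $t=0$ and $I=0$. For $\alpha=1$ and $m=0$, the predator's bond is zero, and he earns $X^2/(4(1+T)^2)$. Trader $1$ pays the single-trader cost $X^2/(2+T)$ plus exactly this amount. Predation is then a pure transfer, and by Theorem~\ref{thm:static}(ii) it is the least the predator can guarantee.

Two limits of the analysis should be kept in mind. First, reactions are immediate and no trader is faster than another. Nothing is claimed about markets with reaction lags, or about which of the equilibria are limits of equilibria with frictions. Second, for $N\geq3$ only the competitive costs have been supported by Markov strategies. Whether a wider class of Markov strategies reaches all of $\mathcal C(z)$ in that case remains open.

\appendix

\section{Proof of Theorem~\ref{thm:ver}}\label{app:ver}

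Take an outcome that is consistent with the strategies of all $j\neq i$. Write $\tilde y=\tilde y^i$ and $V=\bar V^i-b(\tau,p,\tilde y)$. Since $d\tilde y=dy^i+m^i\,dt$ and $\beta(1+\tau)=1$,
\[
d\tilde y+\beta\tilde y\,dt=dy^i+\beta y^i\,dt .
\]
Almost everywhere on $\{G\neq0\}$, we have $dt=0$ and $v^j=\sgn G$ for all $j\neq i$. There,
\begin{equation}\label{race}
\sgn(G)\,d\tilde y=\frac{N-1}{N}\bigl(1-\sgn(G)\,v^i\bigr)\,ds\geq0,
\end{equation}
with equality if $i$ follows his strategy, too.

Let $s_T$ be the first parameter at which $t=T$. Before $s_T$, Lemma~\ref{lem:cost} and the chain rule give
\[
dV-I\,dx^i=(g-b_y)\,d\tilde y+\Bigl(\beta g\tilde y+\frac1N\,g(g-\beta p)+b_\tau-\beta g\,b_p\Bigr)dt .
\]
The first term is nonnegative by condition~1 and \eqref{race}. Time passes only where $G=0$, that is, where $g=b_y$. So the second term equals $H\,dt$, which is nonnegative by condition~3. Integrate up to any $s<s_T$ and let $s$ increase to $s_T$, using the continuity of $b$. This shows that the cost incurred until $s_T$ is at least the initial value of $V$ minus its value at $s_T$.

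After $s_T$, we have $b=0$ and $dt=0$, so $dV-I\,dx^i=g\,d\tilde y$. On $\{\tilde y\neq0\}$, this is nonnegative by condition~2 and \eqref{race}. On $\{\tilde y=0\}$, it vanishes, because a Lipschitz function has derivative zero almost everywhere on a level set. Since $V=0$ at the endpoint, $J^i$ is at least the initial value of $V$. Under the two additional hypotheses, all the nonnegative terms are zero.\qed

\section{Lemmas for the proof of Theorem~\ref{thm:dynamic}}\label{app:dynamic}

Throughout, $N=2$ and $b$ is given by \eqref{b}. For $w\geq0$, write $\sh(a,w)=\sgn(a)\,(|a|-w)_+$.

\begin{lemma}\label{lem:b}
The function $b$ is continuous, and it is continuously differentiable for $\tau>0$, with
\begin{equation}\label{by}
b_y=\kappa\,\sh(\tau p,2|y|).
\end{equation}
Moreover, $b(\tau,p,y)+b(\tau,p,-y)=S^\alpha$, and the range of $b(\tau,p,\cdot)$ is $[0,S^\alpha]$.
\end{lemma}

\begin{proof}
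The formula for $b_y$, the sum, and the range can be read from \eqref{b}. For $\tau,p>0$, each branch is continuously differentiable. On $\{y=0\}$, both branches equal $S^\alpha/2$, so their derivatives in $\tau$ and $p$ agree there. Their derivatives in $y$ agree by \eqref{by}. As $p\to0$, locally uniformly in $\tau>0$, we have $b=O(p^2)$ and all first derivatives are $O(|p|)$. Hence $b$ is continuously differentiable across $p=0$. Continuity at $\tau=0$ follows from $0\leq b\leq S^1\leq\tau p^2/4$.
\end{proof}

\begin{lemma}\label{lem:sign}
For $P=P^{\alpha,m}$, conditions 1 and 2 of Theorem~\ref{thm:ver} hold for both traders. At $\tau=0$, $G$ is always either zero or of the sign of $X$.
\end{lemma}

\begin{proof}
Let $w=2|\tilde y^1|=2|\tilde y^2|$. Since $\tilde x^i=X/2+\tilde y^i$, twice the median in \eqref{Pam} equals $\sh(X,w)$. With $X=\tau p+g$, this gives
\[
G=g-\alpha\beta^2\sh(\tau p+g,w).
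\]
For $\tau>0$ we have $\alpha\beta^2<1$, so $G$ is strictly increasing in $g$. At $g=b_y=\kappa\sh(\tau p,w)$,
\[
\sh(\tau p+g,w)=(1+\kappa)\sh(\tau p,w).
\]
Since $\alpha\beta^2(1+\kappa)=\kappa$, $G$ vanishes there. This proves condition~1.

For $\tau=0$ we have $g=X$ and $G=g-\alpha\sh(g,w)$. The claims follow from $|\sh(g,w)|\leq|g|$, which is strict if $w>0$ and $g\neq0$.
\end{proof}

\begin{lemma}\label{lem:H}
For $\tau>0$, $H\geq0$. More precisely, $H=0$ if $py\leq0$, and $H=Q(b_y)$ if $py\geq0$.
\end{lemma}

\begin{proof}
$H$ is unchanged when $(p,y)$ is replaced by $(-p,-y)$, so let $p\geq0$. If $p=0$, all derivatives of $b$ vanish and $H=0=Q(0)$. So assume $p>0$.

First let $y\leq0$ and put $e=\tau p+2y$. If $e\leq0$, all derivatives of $b$ vanish and $H=0$. If $e>0$, then
\[
b_y=\kappa e,\qquad b_p=\tfrac12\kappa\tau e,\qquad b_\tau=\tfrac14\kappa'e^2+\tfrac12\kappa pe .
\]
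Using $1-\beta=\beta\tau$ and $1-\beta\tau=\beta$,
\begin{align*}
H&=\kappa e\Bigl(\beta y+\tfrac12(1-\beta)p\Bigr)+\tfrac12(1-\beta\tau)\kappa^2e^2+\tfrac14\kappa'e^2\\
&=\tfrac14e^2\bigl(2\beta\kappa(1+\kappa)+\kappa'\bigr),
\end{align*}
which is zero by \eqref{dkappa}.

Now let $y\geq0$. By Lemma~\ref{lem:b}, $b_y$ is even in $y$, and the values of $b$ at $y$ and $-y$ add up to $S^\alpha$. Hence
\[
H(\tau,p,y)+H(\tau,p,-y)=b_y(b_y-\beta p)+S^\alpha_\tau-\beta b_yS^\alpha_p=Q(b_y).
\]
The second term on the left is zero by the first case. By \eqref{by}, $b_y\leq\kappa\tau p$, and this is the smaller root of $Q$ by Lemma~\ref{lem:S}. So $Q(b_y)\geq0$.
\end{proof}

\section{Availability of deviations}\label{app:dev}

A \emph{schedule} for trader $i$ is a curve $(t,x^i)$ of finite length, with $t$ nondecreasing, that leads from the current state to $(T,0)$. It is \emph{available} if, up to pauses and reparametrization, it is part of an outcome consistent with the others' strategies. Against the target $p$, every schedule is available for any $N$: the others close the gap and then keep $X=\tau p$. The same holds against trigger strategies, because the others can do so from the start. For the dynamic targets, the following is true.

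\begin{lemma}\label{lem:dev}
Let $N=2$ and let trader $j$ use $P^{\alpha,m}$. If $\alpha<1/2$, every schedule of trader $i$ is available. For every $\alpha\in[0,1]$, each schedule in which $\tilde x^i$ changes only through finitely many blocks is available.
\end{lemma}

\begin{proof}
Write $a=\tilde x^i$, $\xi=\tilde x^j$, $e=\tau p-a$, and $\chi=1-2\alpha\beta^2$. Then
\[
G=\xi-2\alpha\beta^2\med(a,\xi,0)-e .
\]
As $G\to\pm\infty$ for $\xi\to\pm\infty$, trader $j$ can always reach the target by trading alone in the direction $\sgn G$. Once $t=T$ and $x^i=0$, he can complete his own order consistently, by Lemma~\ref{lem:sign}.

If $\alpha<1/2$, then $G$ increases in $\xi$ with slope at least $1-2\alpha$. So $G=0$ defines $\xi$ as a locally Lipschitz function of $(t,p,a)$ with linear growth. Solving $dp=\beta g\,dt$ along the schedule gives the outcome.

For general $\alpha$, consider first a block. Let $v^i=\pm1$, and require $v^j=\sgn G$ off target and $v^j\in[-1,1]$ on target. This differential inclusion has a bounded, upper semicontinuous right-hand side with nonempty, compact, convex values. It therefore has a solution on every bounded interval \citep[\S7]{Fil88}. So a block of any size is available.

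It remains to let time pass with $a$ constant, starting on target. If $a=0$, trader $j$ keeps $g=0$. Otherwise let $a>0$, by symmetry. On target, $g=2\alpha\beta^2\med(a,\xi,0)$ and
\[
\frac{de}{dt}=-\frac{e+a}{\tau}+\tau\beta g .
\]
The state passes through at most three regimes, in the following order.

While $\xi>a$, we have $g=2\alpha\beta^2a$, and $\xi=e+g$ is a smooth function of time.

While $0<\xi\leq a$ and $\chi>0$, we have $e=\chi\xi$. With $d\chi/dt=-4\alpha\beta^3$, this yields
\[
\tau\chi\,\frac{d\xi}{dt}=-a+\xi\bigl(2\alpha(\beta+\beta^2-\beta^3)-1\bigr)\leq0,
\]
because $1-\beta-\beta^2+\beta^3=(1-\beta)^2(1+\beta)\geq0$. So $\xi$ is monotone and has finite variation. If instead $0<\xi\leq a$ and $\chi\leq0$, then $e=\chi\xi\leq0$, and $G\geq0$ for all positions of $j$ between $e$ and $\xi$. He can then buy alone until $\xi=e$.

Once $\xi\leq0$, we have $g=0$ and $p$ is constant. Then $\xi=\tau p-a$ remains nonpositive until $T$.

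The resulting curve has finite length and is consistent with $j$'s strategy.
\end{proof}

\end{document}
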